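\documentclass[aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\tO}{\tilde O}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title{A matter-wave multi-state bit with exponential endurance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the matter-wave multi-state bit proposed by Giacomelli can be rewritten exponentially many times. The apparatus is unchanged: two counter-phased cosine lattices, a third lattice of half their period, and a switch that selects one of them. For a noninteracting wave at lattice depth $s$, we construct switching sequences of polynomial length whose error per write is exponentially small in $\sqrt s$, uniformly in the number of states. If the counter-phased lattices are more than $4/\pi$ times deeper than the third, the exponent equals that of tunnelling in the static lattice. The same sequences square the storage time, up to a polynomial factor, and act coherently on superpositions.
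\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical potentials give direct control over the motion of a quantum wave \cite{bdz}. Condensates can be held in boxes \cite{box} or rings \cite{ring}, their interaction can be tuned close to zero \cite{roati}, and two lattices can be combined into an array of double wells \cite{sebby}.

Giacomelli \cite{G} proposed to store a number in the position of such a wave, using only a switch among three potentials. One lattice holds the wave, and half oscillations in two counter-phased lattices move it. The proposal was supported by simulations of ten writes, without an error bound.

Other transport schemes vary the lattices continuously. The closest to ours is the ratchet of Romero-Isart and Garc\'ia-Ripoll \cite{rigr} (see also \cite{creffield}), which alternates swaps in the two families of double wells. It was analysed in a tight-binding model with the unwanted tunnelling set to zero. Related motion underlies topological pumps \cite{lohse,zhu} and programmable rearrangements \cite{roth}. In the continuum, optimized envelopes give a simulated swap fidelity of $99.97\%$ \cite{weill}. For the related problem of recapture in an anharmonic trap, composite switching improves the heating from the second to the fourth inverse power of the depth \cite{sagi}.

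In this article we obtain an exponentially small error for the full continuum equation, with the switch as the only control. To our knowledge none of the schemes above has such a bound. We borrow the alternating swaps from \cite{rigr} and the use of pulse-width modulation from \cite{pwm}. The difficulty is to combine them with few switches. Fixed-order product formulas would need exponentially many. Discrete adiabatic theorems \cite{dks,acb} need a gap in the spectrum of one step, and the unbounded kinetic energy winds that spectrum around the unit circle. We instead expand in the switching period and the ramp speed together, to an order that grows with the depth, in norms that retain the tunnelling decay. This builds on exponential averaging \cite{neishtadt}, adiabatic expansions with Gevrey schedules \cite{nenciu,eh}, and Agmon estimates \cite{agmon,hs}.

Section~\ref{model} defines the system. Section~\ref{use} states and proves the main theorem. Section~\ref{settings} treats long programs and compares them with the original protocol, and Sec.~\ref{summary} summarizes. The appendices prove the technical lemmas.

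\section{Model and methods}
\label{model}

We take the linear, periodic model of \cite{G} and rescale its long period $\Delta$ to $2\pi$. Position $c\in\{1,2,3\}$ of the switch selects
\begin{equation}
H_c=-\partial_x^2+v_c,\qquad v_1=s\cos2x,\qquad v_2=-v_3=\varrho s\cos x .
\end{equation}
In the notation of \cite{G}, $s=s_1(\Delta/2\pi)^2$ and $\varrho=s_2/s_1$. The system is a torus of length $2\pi N$ or the box $[0,2\pi N]$ with Dirichlet walls. A \emph{switching sequence} is a finite list of switch positions and durations. Its propagator $U$ is the corresponding product of factors $e^{-itH_c}$.

We fix $\varrho\ge1$ and take $s$ sufficiently large. Constants $C$ depend only on $\varrho$ and may change from line to line. We write $\tO(z)$ for a quantity of norm at most $s^Cz$, and set
\begin{equation}
\eta=e^{-\sigma\sqrt s},\qquad \eta_1=e^{-2\sqrt{2s}},\qquad \eta_2=e^{-4\sqrt{2\varrho s}},\qquad
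\sigma=\begin{cases}2\sqrt2,&\varrho>4/\pi,\\ 2.76,&1\le\varrho\le4/\pi.\end{cases}
\end{equation}

We use the standard asymptotics of Mathieu's equation \cite{dlmf}. As $h\to\infty$, the band of fixed index $k\ge0$ of $-\partial_z^2+2h^2\cos2z$ satisfies
\begin{equation}
\text{position}=-2h^2+2(2k+1)h+O(1),\qquad \text{width}\sim C_kh^{k+3/2}e^{-4h},\quad C_k>0 .
\label{mathieu}
\end{equation}
This applies to $H_1$ with $h=\sqrt{s/2}$, and to $4H_2$ with $x=2z$ and $h=\sqrt{2\varrho s}$.

\subsection{Stored states}

The sites are the minima $x_j=(j-\frac12)\pi$ of $v_1$. Appendix~\ref{appA} constructs the ground state $w$ of one well, cut off before the neighbouring minima.

\begin{lemma}\label{lemw}
The function $w$ is real, even, smooth, normalized and supported in $(-\pi,\pi)$. For some $E_w\le-s+2\sqrt s$,
\[
(-\partial_y^2-s\cos2y-E_w)w=\tO(\eta_1),\qquad
\langle w,w(\cdot-\pi)\rangle=\tO(\eta_1),\qquad
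\|w\|_{L^2(|y|>\pi/2)}=\tO(\eta_1^{1/2}).
\]
\end{lemma}

A vector $a\in\mathbb C^{2N}$ is stored as
\begin{equation}
Ja=\sum_{j\in\mathbb Z}a_j\,w(x-x_j).
\end{equation}
On the torus we extend $a$ by $a_{j+2N}=a_j$. In the box we use images: $a_{1-j}=-a_j$ and $a_{j+4N}=a_j$. By Lemma~\ref{lemw}, $J^*J=1+\tO(\eta_1)$. The basis vectors $\mathbf e_j$ give the $2N$ states $J\mathbf e_j$ of the bit.

\subsection{Measures of stability}

The error with which a propagator $U$ performs a unitary $G$ on $\mathbb C^{2N}$ is
\begin{equation}
\err(U,G)=\min_{\beta\in\mathbb R}\|UJ-e^{i\beta}JG\| ,
\end{equation}
in operator norm. It includes both spreading to other sites and excitation of higher bands. By unitarity,
\begin{equation}
\err(U'U,G'G)\le\err(U',G')+\err(U,G).
\label{add}
\end{equation}
We also use the relative participation ratio of \cite{G}, $\mathrm{DPR}=\|\psi(0)\|_4^4/\|\psi(t)\|_4^4$. There the bit is considered readable when $\mathrm{DPR}\lesssim10$.

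\section{Operating the multi-state bit}
\label{use}

Let $X_2$ exchange $a_{2i+1}$ with $a_{2i+2}$ for all $i$, and let $X_3$ exchange $a_{2i}$ with $a_{2i+1}$. Thus $X_c$ swaps the sites that share a well of $v_c$.

\begin{theorem}\label{main}
For each $\varrho\ge1$ there are $C$ and $s_0$ with the following property. Let $s\ge s_0$, $c\in\{2,3\}$, $\alpha\in\mathbb R$ and $t\ge s^C$. There is a switching sequence of duration $t$, with at most $s^C$ switches, such that
\begin{equation}
\err\big(U,e^{i\alpha X_c}\big)\le s^C\left(e^{-\sigma\sqrt s}+t\,e^{-4\sqrt{2\varrho s}}\right).
\end{equation}
The same sequence works for every $N$ and for both boundary conditions.
\end{theorem}

\subsection{Reading, writing and maintaining information}

The bit is read by finding the interval $((j-1)\pi,j\pi)$ that contains most of the mass.

The choice $\alpha=\pi/2$ gives $X_c$ up to a phase, and the writes are $\varphi_+=X_3X_2$ and $\varphi_-=X_2X_3$. On the torus $\varphi_+$ advances the odd sites by one period. In the box it runs through the cycle $1,3,\dots,2N-1,2N,2N-2,\dots,2$. These are the cycles of \cite{G}.

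The choice $\alpha=0$ maintains the information for a time $t$. Other angles create superpositions of neighbouring states.

\subsection{Definition of the ramps}

The sequence merges each pair of wells, waits, and separates them again. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\frac14]$, equals $1$ on $[\frac34,\infty)$, and obeys $|\chi^{(j)}|\le C^j(j!)^2$.

A ramp has $n$ cycles. Put $\delta=n^{-1/2}$. In cycle $k=0,\dots,n-1$ we apply
\begin{equation}
v_2\ \text{ for a time }\ 2\delta\int_k^{k+1/2}\lambda(\vartheta/n)\,d\vartheta,\qquad\text{then}\qquad
v_1\ \text{ for a time }\ 2\delta\int_{k+1/2}^{k+1}\big[1-\lambda(\vartheta/n)\big]\,d\vartheta .
\label{ramp}
\end{equation}
The upward ramp $U_\uparrow$ has $\lambda=\chi$, and the downward ramp $U_\downarrow$ has $\lambda=1-\chi$. Each lasts at most $2\sqrt n$.

Let $y=x-\pi$, and let $w_\pm(y)=w(y-\frac\pi2)\pm w(y+\frac\pi2)$. For $g$ supported in $|y|<3\pi/2$ and an $N$-periodic sequence $b$, define on the torus
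\[
T[g]b=\sum_{i\in\mathbb Z}b_i\,g(y-2\pi i).
\]
At most two terms overlap at any point, so
\begin{equation}
\|T[g]\|\le\sqrt2\,\|g\| .
\label{overlap}
\end{equation}
This is why our bounds do not depend on $N$.

Appendix~\ref{appA} constructs the even and odd ground states $g^0_\pm$ of a separated pair of wells and $g^1_\pm$ of a merged pair. They are supported in $|y|<3\pi/2$ and have norm $1+o(1)$. Set $\gamma=1/(4\pi^2)$.

\begin{lemma}\label{lemg}
There are numbers $|\nu_\pm|\le2$ and $E_\pm\le-\varrho s+C\sqrt s$, with $E_--E_+\ge\gamma$, such that on the line
\[
w_\pm=\nu_\pm g^0_\pm+\tO(\eta),\qquad (H_2-E_\pm)g^1_\pm=\tO(\eta).
\]
\end{lemma}

\begin{lemma}\label{lemr}
There are $n\le s^C$ and unimodular numbers $z^\uparrow_\pm,z^\downarrow_\pm$, all independent of $N$, such that
\[
U_\uparrow T[g^0_\pm]=z^\uparrow_\pm T[g^1_\pm]+\tO(\eta),\qquad
U_\downarrow T[g^1_\pm]=z^\downarrow_\pm T[g^0_\pm]+\tO(\eta).
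\]
\end{lemma}

\subsection{Proof of Theorem~\ref{main} on the torus}

Translation by $\pi$ fixes $v_1$ and exchanges $v_2$ with $v_3$, so we may take $c=2$.

By Lemma~\ref{lemg}, $E_\pm$ is within $\tO(\eta)$ of a point $\bar E_\pm$ in a band of $H_2$. By Eq.~\eqref{mathieu} this band has bounded index and width $\tO(\eta_2)$, and it is at distance at least $1$ from the other bands. The spectrum on the torus is contained in the bands.

Equation~\eqref{overlap} gives $(H_2-\bar E_\pm)T[g^1_\pm]=\tO(\eta)$. Hence the component of $T[g^1_\pm]$ outside that band is $\tO(\eta)$, and
\[
e^{-it_*H_2}T[g^1_\pm]=e^{-it_*\bar E_\pm}T[g^1_\pm]+\tO(\eta+t_*\eta_2)\qquad(t_*\ge0).
\]
For $U_*=U_\downarrow e^{-it_*H_2}U_\uparrow$, Lemmas~\ref{lemg} and \ref{lemr} now give
\[
U_*T[w_\pm]=z_\pm T[w_\pm]+\tO(\eta+t_*\eta_2),\qquad z_\pm=z_\pm^\downarrow z_\pm^\uparrow e^{-it_*\bar E_\pm}.
\]
We have $Ja=T[w_+]b^++T[w_-]b^-$ with $b_i^\pm=(a_{2i+2}\pm a_{2i+1})/2$, and $X_2$ multiplies $b^\pm$ by $\pm1$. Thus $U_*$ performs $e^{i\alpha X_2}$ with the stated error whenever $z_-/z_+=e^{-2i\alpha}$.

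The solutions $t_*$ of this equation form an arithmetic progression with step $2\pi/(\bar E_--\bar E_+)\le4\pi/\gamma$. Choose the largest one for which the total duration does not exceed $t$. Spend the remaining time, at most $4\pi/\gamma$, in $v_1$. By Lemma~\ref{lemw} this adds an error $\tO(\eta_1)$, and $\eta_1\le\eta$. There are at most $4n+2$ switches.

\subsection{The boundaries of the box}

Odd extension identifies the box with the odd functions on the torus of length $4\pi N$. All three potentials are even, so $U$ preserves this subspace. The relation $a_{1-j}=-a_j$ is preserved by $X_2$ and $X_3$, and it makes $Ja$ odd. The extension multiplies the norms of functions and of sequences by the same factor $\sqrt2$. The bound for the box therefore follows by restriction. At the walls, $X_3$ multiplies $a_1$ and $a_{2N}$ by $-1$. This completes the proof. \qed

\section{The multi-state bit under various protocols}
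\label{settings}

\subsection{Long programs}

\begin{corollary}
Any program of $m\ge1$ writes $\varphi_\pm$, separated by arbitrary storage times and of total duration $t$, can be run with error
\[
\varepsilon\le s^C(m\eta+t\eta_2).
\]
Each write takes at most $s^C$ switches and time. Suppose the initial state is $J\mathbf e_j$ and $\varepsilon\le1/C$. Then, after each operation, the mass outside the correct interval is at most $[\varepsilon+\tO(\eta_1^{1/2})]^2$, and $\mathrm{DPR}\le1+C\varepsilon+o(1)$ as $s\to\infty$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} for the writes and for storage times above $s^C$. Use $v_1$ alone for shorter storage times. The error bound follows from Eq.~\eqref{add}, and the mass bound from Lemma~\ref{lemw}.

That lemma also gives $\|w'\|^2+2s\|w\sin y\|^2\le3\sqrt s$. Hence $\|w\|_\infty\le Cs^{1/8}$, and half the mass lies within $Cs^{-1/4}$ of the centre. By Cauchy--Schwarz, $\|w\|_4^2\ge s^{1/8}/C$. Every stored state $F=J\mathbf e_k$ obeys the same two norm bounds, with $\|F\|_4=(1+o(1))\|w\|_4$.

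If $\|\psi-e^{i\beta}F\|\le\varepsilon$, H\"older's inequality gives
\[
\|\psi\|_4\|F\|_4^3\ge|\langle F^3,\psi\rangle|\ge\|F\|_4^4-\varepsilon\|F\|_\infty\|F\|_4^2\ge(1-C\varepsilon)\|F\|_4^4 .
\]
This is the bound on the DPR.
\end{proof}

A total error $\varepsilon$ therefore needs only a depth $s=O(\log^2[(m+t)/\varepsilon])$ and polylogarithmically many switches per write. An error in the initial state is added once and is never amplified in $L^2$.

\subsection{Comparison with the original protocol}

In \cite{G} the wave is stored by leaving $v_1$ on. A write applies $v_2$ and then $v_3$ for half an oscillation each. We take this time to be the classical half period, which carries the centre exactly to the next site.

\begin{proposition}
As $s\to\infty$, the original protocol behaves as follows.

(a) Let $\mathcal W\sim Cs^{3/4}\eta_1$ be the width of the lowest band of $H_1$. At $t=\pi/\mathcal W$,
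\[
|\langle J\mathbf e_j,e^{-itH_1}J\mathbf e_j\rangle|^2\le\tfrac34+o(1).
\]

(b) On the torus, after a fixed number $m$ of consecutive writes, the probability of the intended stored state tends to $(1+\varrho\Gamma^2m^2/4)^{-1/2}$. Here $\Gamma=2\mathrm E-\mathrm K\approx0.847$, with complete elliptic integrals of modulus $1/\sqrt2$.
\end{proposition}

\begin{proof}
(a) This is the usual tight-binding reduction. Only neighbouring copies of $w$ overlap. The Bloch sum $\sum_je^{iqj}w(x-x_j)$ therefore has Rayleigh quotient
\[
E_w+d_0+2d_1\cos q+\tO(\eta_1^2),\qquad d_0,d_1=\tO(\eta_1),
\]
and residual $\tO(\eta_1)$. By Eq.~\eqref{mathieu} and the bound on $E_w$, all bands but the lowest are at distance at least $1$. The Bloch sum thus approximates the lowest Bloch state within $\tO(\eta_1)$, and the quotient gives its energy within $\tO(\eta_1^2)$.

It follows that $4|d_1|=\mathcal W(1+o(1))$. Up to a phase and $o(1)$, the evolution at $t=\pi/\mathcal W$ is $e^{\pm i\pi S/4}$, where $(Sa)_j=a_{j-1}+a_{j+1}$. The spectral measure of $S$ in $\mathbf e_j$ lies in $[-2,2]$ and has variance at least $1$. Using $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, the survival probability is at most $1-(4/\pi^2)(\pi/4)^2=3/4$.

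(b) After division by $\varrho s$, the problem is semiclassical with $\hbar=\sqrt{2/(\varrho s)}$. The state $w$ is asymptotic in $L^2$ to the Gaussian ground state of frequency $\omega=2/\sqrt\varrho$ \cite{simon}. For these smooth bounded potentials and bounded semiclassical times, a Gaussian follows the linearized classical flow with $L^2$ error $O(\hbar^{1/2})$ \cite{hagedorn}.

Each half write is a swing of the pendulum $\ddot y=-\sin y$ with amplitude $\pi/2$. The half period at amplitude $A$ is $2\mathrm K(\sin\frac A2)$, and its derivative at $A=\pi/2$ is $\Gamma$. The linearized swing is therefore $(y,p)\mapsto-(y,p+\Gamma y)$. After $2m$ swings the Gaussian has acquired the factor $e^{im\Gamma y^2/\hbar}$. Its squared overlap with the unchirped Gaussian is $(1+m^2\Gamma^2/\omega^2)^{-1/2}$.
\end{proof}

At equal depths, one original write thus has limiting fidelity about $0.92$, whereas the error of ours is exponentially small.

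Static storage degrades after a time $1/\eta_1$, up to a polynomial factor. Ours lasts $1/\eta_2\ge1/\eta_1^2$, again up to such a factor.

For $\varrho>4/\pi$ we have $\eta=\eta_1$, so the bound for a write has the same exponent as the static tunnelling rate. At equal depths the exponent $2.76$ is more than $97\%$ of that value. We do not claim optimality among all switching sequences.

\subsection{Scope}

Theorem~\ref{main} does not cover the self-interaction or the speckle potential also considered in \cite{G}. It is asymptotic in $s$. The power $C$ is large and has not been optimized, and our writes are slower than half an oscillation.

The switching times are assumed exact. Moving one switching instant by $\tau$ changes $U$ by at most $2\varrho s|\tau|$. Timing errors of size $\tau$ therefore add $\tO(|\tau|)$ per operation.

\section{Summary}
\label{summary}

We have shown that three switched cosine lattices operate a multi-state bit with exponentially small errors, in a box or a torus of any size. Each write needs polynomially many switches, and for $\varrho>4/\pi$ its error bound reaches the static tunnelling exponent. The sequences also perform coherent rotations between neighbouring states, as needed to use the same device for quantum information. The interacting case remains open.

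\appendix

\section{Local states: proof of Lemmas~\ref{lemw} and \ref{lemg}}
\label{appA}

\emph{The local operator.} Put $\ell=s^{-1/4}$. For $0\le\lambda\le1$ let
\[
V_\lambda=(1-\lambda)v_1+\lambda v_2=P\cos2y-Q\cos y,\qquad P=(1-\lambda)s,\quad Q=\lambda\varrho s,
\]
and let $W_\lambda=V_\lambda-\min V_\lambda$. Since $V_\lambda'=(Q-4P\cos y)\sin y$, on $[0,\pi]$ the potential decreases to a minimum at some $y_\lambda\le\pi/2$ and then increases. A trial function supported in $[y_\lambda,y_\lambda+\ell]$ has energy at most $\min V_\lambda+K\sqrt s-2$, for a constant $K\ge3$.

On $[\pi/2,3\pi/2]$ there are two cases:
\begin{equation}
\begin{aligned}
Q\le4P:&\quad P\ge s/5,&W_\lambda&=2P\big(|\cos y|+Q/(4P)\big)^2;\\
Q\ge4P:&\quad Q\ge4s/5,&W_\lambda&=(1+|\cos y|)\big(Q-2P(1-|\cos y|)\big)\ge\tfrac Q2(1+|\cos y|)^2 .
\end{aligned}
\label{cases}
\end{equation}
In both cases $W_\lambda\ge\frac25s\cos^2y$. Set
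\[
\kappa=1+\sqrt{5K},\qquad y_0=\tfrac{3\pi}2-\kappa\ell,\qquad \zeta(y)=1-\chi\big((|y|-y_0)/\ell\big),\qquad B=s(1-\zeta).
\]
On the circle obtained by joining the ends of $[-2\pi,2\pi]$, define
\[
A_\lambda=-\partial_y^2+V_\lambda+B .
\]
The term $B$ fills the neighbouring wells: by Eq.~\eqref{cases}, $W_\lambda+B>K\sqrt s$ for $|y|\ge\pi/2+\kappa\ell$.

Let $E_\pm(\lambda)$ and $f_\pm(\lambda)$ be the lowest even and odd eigenvalues and normalized eigenfunctions, taken positive on $(0,2\pi)$. The trial function gives $E_\pm(\lambda)+2\le\min V_\lambda+K\sqrt s$. We define $g^\lambda_\pm=\zeta f_\pm(\lambda)$ and $E_\pm=E_\pm(1)$.

\emph{The gap.} Fix a parity and drop the subscript. On $[0,2\pi]$ the set where $V_\lambda+B<E$ is an interval. The function $f$ is concave there and convex on either side. Also $f'(0)\ge0\ge f'(2\pi)$. Hence $f$ increases up to a point $y_*$ and then decreases.

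For smooth $F$, Cauchy--Schwarz and this monotonicity give
\begin{equation}
\int_0^{2\pi}\big(F-F(y_*)\big)^2f^2\,dy\le2\pi\int_0^{2\pi}f(y)^2\Big|\int_{y_*}^yF'^2\Big|\,dy\le4\pi^2\int_0^{2\pi}F'^2f^2\,dy .
\label{poincare}
\end{equation}
Write the next eigenfunction of the same parity as $Ff$. Then $\int Ff^2=0$, and the gap is $\int F'^2f^2/\int F^2f^2$. By Eq.~\eqref{poincare} the gap is at least $\gamma$, for every $\lambda$.

For $\lambda=1$ and $f=f_+$ we have $y_*=0$. Taking $F=f_-/f_+$, which vanishes at $0$, gives $E_--E_+\ge\gamma$ in the same way.

\emph{Decay.} Let $I=[\pi/2+\kappa\ell,y_0]$ and
\[
\Phi_\lambda(y)=\int_{I\cap[0,|y|]}\big(W_\lambda-K\sqrt s\big)^{1/2}.
\]
For $|\xi-E|\le1$, integration by parts gives, with $\Phi=\Phi_\lambda$,
\[
\operatorname{Re}\langle e^{2\Phi}g,(A_\lambda-\xi)g\rangle=\|(e^\Phi g)'\|^2+\int\big(V_\lambda+B-\operatorname{Re}\xi-\Phi'^2\big)|e^\Phi g|^2 .
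\]
The bracket is at least $1$ for $|y|\ge\pi/2+\kappa\ell$. Elsewhere it is at least $-Cs$ and $\Phi=0$. Therefore
\begin{equation}
\|e^\Phi g\|+\|e^\Phi g'\|\le s^C\big(\|g\|+\|e^\Phi(A_\lambda-\xi)g\|\big).
\label{agmon}
\end{equation}

\emph{The tunnelling exponent.} Since $(W-K\sqrt s)^{1/2}\ge\sqrt W-K\sqrt s/\sqrt W$ and $W_\lambda\ge\frac25s\cos^2y$,
\[
\Phi_\lambda(y_0)\ge\int_I\sqrt{W_\lambda}-C\log s .
\]
If $Q\ge4P$, Eq.~\eqref{cases} bounds the integral below by $\sqrt{2s/5}\,(\pi+2-o(1))>3\sqrt s$. If $Q\le4P$, put $\mu=\sqrt{1-\lambda}$ and $q=\varrho|I|/8$. Then
\[
\int_I\sqrt{W_\lambda}=2\sqrt{2s}\left[\mu+q\,\frac{1-\mu^2}{\mu}\right]-O(1).
\]
For $\varrho>4/\pi$ and large $s$ we have $q\ge1/2$, so the bracket is at least $(\mu+\mu^{-1})/2\ge1$. For any $\varrho\ge1$ we have $q\ge\pi/8-o(1)$, so it is at least $2\sqrt{\frac\pi8(1-\frac\pi8)}-o(1)>0.976$. Thus
\begin{equation}
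e^{-\Phi_\lambda(y_0)}=\tO(\eta)\quad\text{for all }\lambda,\qquad e^{-\Phi_0(y_0)}=\tO(\eta_1).
\label{action}
\end{equation}

The error made in returning to the original potential is
\begin{equation}
(-\partial_y^2+V_\lambda)\zeta g-\zeta A_\lambda g=-\zeta Bg-2\zeta'g'-\zeta''g .
\label{cut}
\end{equation}
It is supported in $|y|\ge y_0$, where the weight is maximal. Equations \eqref{agmon}--\eqref{cut} give $(H_2-E_\pm)g^1_\pm=\tO(\eta)$ and $g^\lambda_\pm=f_\pm(\lambda)+\tO(\eta)$.

\emph{One well.} Define $\zeta_w$ like $\zeta$, with $\pi-\kappa\ell$ in place of $y_0$. Let $(E_w,f_w)$ be the ground state of $-\partial_y^2-s\cos2y+s(1-\zeta_w)$ on the same circle, and put $w=\zeta_wf_w/\|\zeta_wf_w\|$. A truncated Gaussian trial function gives $E_w\le-s+\sqrt{2s}+o(1)$.

The proof of Eq.~\eqref{agmon} applies with the weight $\Phi_w(y)=\Phi_0(|y|+\pi/2)$, extended as a constant for $|y|\ge\pi$. Equations \eqref{action} and \eqref{cut} then give the residual in Lemma~\ref{lemw}. By symmetry, $\Phi_w(y)+\Phi_w(\pi-y)=\Phi_0(y_0)$ on $[0,\pi]$. This gives the overlap and tail bounds, and proves Lemma~\ref{lemw}.

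\emph{Matching.} The term $B$ meets $w_\pm$ only where the weight $\Phi_w$ is maximal. Hence $(A_0-E_w)w_\pm=\tO(\eta_1)$.

All but $o(1)$ of the mass of $f_\pm(0)$ lies within $\pi/8$ of $\pm\pi/2$. For $|y|\le\pi$ this follows from $\int W_0f_\pm^2\le K\sqrt s$, and for $|y|>\pi$ from Eq.~\eqref{agmon}. Take a fixed cutoff $\zeta_0$ supported in $(\pi/4,3\pi/4)$ and equal to $1$ within $\pi/8$ of $\pi/2$. Using $\zeta_0f_\pm(0)$ as a trial function for the single well gives
\[
E_w\le E_\pm(0)+\|\zeta_0'f_\pm\|^2/\|\zeta_0f_\pm\|^2=E_\pm(0)+o(1).
\]
So $A_0-E_w\ge\gamma/2$ on the orthogonal complement of $f_\pm(0)$ in its parity class. Consequently $w_\pm=\nu_\pm f_\pm(0)+\tO(\eta_1)$ with $\nu_\pm=\langle f_\pm(0),w_\pm\rangle$. This proves Lemma~\ref{lemg}.

\section{The ramps: proof of Lemma~\ref{lemr}}
\label{appB}

Fix a parity and either ramp. We first work on the circle, with $B$ included. In the clock variable $\vartheta\in[0,n]$, the sequence \eqref{ramp} is exactly
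\[
i\partial_\vartheta\psi=\delta\,\mathcal H(\vartheta/n,\vartheta)\psi,\qquad
\mathcal H(u,\theta)=\begin{cases}2\lambda(u)A_1,&0\le\theta<\frac12,\\ 2[1-\lambda(u)]A_0,&\frac12\le\theta<1,\end{cases}
\]
extended with period $1$ in $\theta$. The point of this clock is that $\mathcal H$ is smooth in $u$. Its average over $\theta$ is $A_{\lambda(u)}$.

We write $f,E$ for the eigenpair at $\lambda(u)$. Within the parity class, $R$ denotes the inverse of $A_{\lambda(u)}-E$ on $f^\perp$, with $Rf=0$.

\emph{Norms.} Let $M=\lceil3\sqrt s\rceil$. For $p\le4M+2$ and $r>0$ define
\[
\|F\|_p=\sup_{0\le u\le1}\sum_{j+k\le p}\frac{r^{j+k}}{j!\,k!}\sup_\theta\big\|e^{\Phi_{\lambda(u)}}\partial_u^j\partial_y^kF\big\|_{L^2}.
\]
The weight is never differentiated. For scalars and multipliers, define $|\cdot|_p$ in the same way, with the supremum norm and no weight. Leibniz's rule gives
\[
\|gF\|_p\le|g|_p\|F\|_p,\qquad |\langle F,G\rangle|_p\le\|F\|_p\|G\|_p .
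\]
Either derivative obeys $\|\partial F\|_{p-1}\le(p/r)\|F\|_p$. For $j\le p$ we have $|\chi^{(j)}|\le j!\,(Cp)^j$. Hence $|V_\lambda+B|_p\le s^C$ once $r$ is a sufficiently small inverse power of $s$.

We claim that $r$ can be fixed as an inverse power of $s$ so that, for $F$ of the given parity,
\begin{equation}
\|f\|_p+|E|_p\le s^C,\qquad \|RF\|_p\le s^C\|F\|_p,\qquad \|\mathcal HF\|_{p-2}\le s^C\|F\|_p .
\label{tame}
\end{equation}
The last bound follows from the rules above.

For the other two, fix $\lambda_0$ and the weight $\Phi_{\lambda_0}$. On the circle $|\xi-E(\lambda_0)|=\gamma/2$, the gap and Eq.~\eqref{agmon} bound $(A_{\lambda_0}-\xi)^{-1}$ by $s^C$, from weighted $L^2$ to weighted $H^1$. Since $\partial_\lambda A_\lambda$ is a multiplier of size $O(s)$, a Neumann series extends this bound to a complex disc $|\lambda-\lambda_0|\le s^{-C}$. On a smaller disc of the same form,
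\[
\Pi=-\frac1{2\pi i}\oint(A_\lambda-\xi)^{-1}d\xi,\qquad
f=\frac{\Pi f(\lambda_0)}{\big(\int(\Pi f(\lambda_0))^2\big)^{1/2}},\qquad
R=\frac1{2\pi i}\oint\frac{(A_\lambda-\xi)^{-1}}{\xi-E(\lambda)}\,d\xi
\]
and $E(\lambda)$ are holomorphic and bounded by $s^C$.

Choose $r$ so that $\sum_{j=1}^pr^j|\chi^{(j)}|/j!$ is at most half the radius of this disc. Substituting the Taylor polynomial of $\lambda(u)$ into the power series in $\lambda$ bounds all terms with $k\le1$ in $\|f\|_p$ and $\|RF\|_p$. It also bounds $|E|_p$.

For any $G$, the terms with $k\ge2$ in $\|G\|_p$ sum to at most $r^2\|\partial_y^2G\|_{p-2}$. Now use
\[
f''=(V_\lambda+B-E)f,\qquad (RF)''=(V_\lambda+B-E)RF-F+f\langle f,F\rangle .
\]
Decrease $r$ until $r^2|V_\lambda+B-E|_p\le1/2$, and absorb the first term on each right-hand side. This proves Eq.~\eqref{tame}.

\emph{Expansion.} We seek $\psi=z(\vartheta)\Psi(\vartheta/n,\vartheta)$, with $\Psi$ periodic in its second argument and $iz'=\delta\,e(\vartheta/n)z$. Since $1/n=\delta^2$,
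\[
i\partial_\vartheta\psi-\delta\mathcal H\psi=\delta z\mathcal R,\qquad
\mathcal R=\frac i\delta\partial_\theta\Psi+i\delta\,\partial_u\Psi-(\mathcal H-e)\Psi .
\]
Take $\Psi=\sum_{m=0}^M\delta^m\Psi_m$ and $e=\sum_{m=0}^M\delta^me_m$, with $\Psi_0=f$, $e_0=E$ and $\Psi_{-1}=0$. The coefficient of $\delta^m$ in $\mathcal R$ vanishes if
\[
i\partial_\theta\Psi_{m+1}=F_m,\qquad F_m:=(\mathcal H-E)\Psi_m-\sum_{j=1}^me_j\Psi_{m-j}-i\partial_u\Psi_{m-1}.
\]
This has a periodic solution when the average $\overline{F_m}$ over $\theta$ is zero, as it is for $m=0$.

Suppose $\overline{F_{m-1}}=0$. Let $\Psi_m^\circ$ be the primitive in $\theta$ of $-iF_{m-1}$ with zero average, and set
\[
G_m=\overline{\mathcal H\Psi_m^\circ}-\sum_{j=1}^{m-1}e_j\overline{\Psi_{m-j}}-i\partial_u\overline{\Psi_{m-1}},\qquad
e_m=\langle f,G_m\rangle,\qquad \Psi_m=\Psi_m^\circ-RG_m .
\]
Then $\overline{F_m}=-(A_\lambda-E)RG_m+G_m-e_mf=0$, so the recursion continues. Every step preserves parity.

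Near $u=0$ and $u=1$, $\lambda$ is constant and $\mathcal H$ is a scalar multiple of $A_\lambda$. By induction, every $\Psi_m$ is there a scalar multiple of $f$.

\emph{Size of the terms.} Each step uses at most four derivatives. Let $p_m=4(M-m)+2$ and $\mathcal N_m=\|\Psi_m\|_{p_m}+|e_m|_{p_m}$, with $\mathcal N_{-1}=0$. By Eq.~\eqref{tame} there is $\Lambda=s^C\ge1$ such that $\mathcal N_0\le\Lambda$ and
\[
\mathcal N_m\le\Lambda\Big[\mathcal N_{m-1}+\mathcal N_{m-2}+\sum_{j=1}^{m-1}\mathcal N_j\big(\mathcal N_{m-1-j}+\mathcal N_{m-j}\big)\Big].
\]
Put $D=2M\Lambda^2$. Then $\mathcal N_m\le D^{2m-1}$ for $1\le m\le M$. Indeed, by induction each of the $2m$ terms in the bracket is at most $\Lambda D^{2m-2}$.

Choose $n=\lceil9D^4\rceil$, which is polynomial in $s$. Then $\delta^m\mathcal N_m\le3^{-m}/D$ for $m\ge1$, so $\|\Psi-f\|_2\le1/2$. Only terms of order at least $M$ remain in $\mathcal R$, and there are $O(M^2)$ of them. Hence
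\[
\|\mathcal R\|_0\le s^C3^{-M}=\tO(\eta).
\]

\emph{Normalization.} The function $e$ may be complex, so we must control $|z|$. Since $\mathcal H$ is self-adjoint and $\|\Psi\|_{L^2}\ge1/2$,
\[
\big|\partial_\vartheta\|\psi\|\big|\le2\delta\|\mathcal R\|_0\,\|\psi\| .
\]
Choose $z(0)$ so that $\psi(0)=f(\lambda(0))$. Because $\delta n=\sqrt n$ is polynomial in $s$, we have $\|\psi\|=1+\tO(\eta)$ throughout. It follows that $|z|\le3$, and that $\psi(n)$ equals $f(\lambda(1))$ times a number of modulus $1+\tO(\eta)$.

\emph{Return to the lattice.} Regard $\zeta\psi$ as a function on the line. By Eqs.~\eqref{action} and \eqref{cut} and the bound $\|\Psi\|_1\le s^C$, it solves the switched equation without $B$ up to a residual $\tO(\delta\eta)$. Both $\zeta\psi$ and the residual are supported in $|y|<3\pi/2$.

The potentials have period $2\pi$, so we may sum translates and use Eq.~\eqref{overlap}. Duhamel's formula over $0\le\vartheta\le n$ gives a total error $\tO(\sqrt n\,\eta)=\tO(\eta)$, uniformly in $N$. Replacing the final scalar by its phase adds $\tO(\eta)$. This proves Lemma~\ref{lemr}. \qed

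\end{document}
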